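\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\kk}{\mathbf k}
\newcommand{\e}{\epsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\SSi}{\operatorname{SS}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pf}{\noindent\textit{Proof: }}
\newcommand{\Kasten}{\hfill$\square$\medskip}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]

\begin{document}

\title{Averaging of $C^0$-close symplectic group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

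\begin{abstract}
We show that averaging two $C^0$-close symplectic actions of a finite group on a closed symplectic manifold identifies the integral homology of the fixed set of every group element. This fails for smooth actions. We also show that, from dimension four on, symplectomorphisms which are almost equivariant in the $C^0$ sense need not be close to equivariant ones. As an application, the moment map of a Hamiltonian circle action is not a $C^0$-continuous function of the action.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}

Palais [Pa] proved that $C^1$-close actions of a compact group on a closed manifold are conjugate, and Grove and Karcher [GK] obtained the conjugacy by taking centers of mass. Weinstein [We] extended the method from points to submanifolds. Zambon [Za] carried it into symplectic geometry by averaging $C^1$-close isotropic submanifolds. He deduced that an almost invariant isotropic submanifold has a small image under the moment map, and he proposed to use his construction to turn almost equivariant symplectomorphisms into equivariant ones.

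All these results require the derivatives to be close. Being symplectic, however, is a $C^0$-closed condition on diffeomorphisms, by the theorem of Eliashberg and Gromov. It is therefore natural to ask what remains of the averaging principle in symplectic geometry when closeness is only uniform.

We give two answers. Globally, symplectic actions retain a rigidity which smooth actions do not have: their fixed sets keep their integral homology. Locally, the averaging principle breaks down, and the $C^0$ versions of both applications in [Za] are false. Whether $C^0$-close symplectic actions are always conjugate is a question we leave open.

\subsection{Averaging of smooth actions}\label{s11}

Throughout, $M$ is a closed connected manifold and $\rho$ is a smooth action of a compact group $G$ on $M$. We fix a $\rho$-invariant Riemannian metric. For two maps and for two actions we write
$$d(\phi,\psi)=\sup_x d(\phi(x),\psi(x)),\qquad d(\rho,\rho')=\sup_g d(\rho(g),\rho'(g)).$$
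If $d(\rho,\rho')$ is small, the \emph{center of mass map} of [GK] is defined by
$$f(x)=\text{center of mass of }\{\rho(g)^{-1}\rho'(g)x\}_{g\in G}.$$
It satisfies $f\circ\rho'(g)=\rho(g)\circ f$ and $d(f,\id)\le d(\rho,\rho')$. For $C^1$-close actions it is a diffeomorphism. For $C^0$-close actions it is still a homotopy equivalence. Smith theory [Bd, Ch.~III], applied to the cone of $f$, then shows that $f$ identifies the mod $p$ homology of the fixed sets of finite $p$-subgroups. With integer coefficients this is false, already for $G=\ZZ/p$; see Remark 1 in Section \ref{s7}.

\subsection{Averaging of symplectic actions}\label{s12}

\begin{Thm}\label{T1}\emph{[Main Theorem]}
Let $\rho$ be a symplectic action of a finite group $G$ on a closed connected symplectic manifold $(M,\omega)$. There is $\delta>0$ with the following property. If $\rho'$ is a symplectic action of $G$ with $d(\rho,\rho')<\delta$, then for every $g\in G$ the center of mass map induces an isomorphism
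$$H_*(\Fix\rho'(g);\ZZ)\longrightarrow H_*(\Fix\rho(g);\ZZ).$$
\end{Thm}

\noindent\textbf{Remark:} No bound on the derivatives of $\rho'$ is assumed. The actions need not be Hamiltonian, and there is no condition on $[\omega]$ or $c_1(M)$.

\begin{Cor}\label{C1}
In the situation of the Main Theorem:
\begin{enumerate}
\item[i)] the components of $\Fix\rho'(g)$ and $\Fix\rho(g)$ correspond bijectively, and corresponding components have the same dimension and symplectic volume;
\item[ii)] $f$ induces an isomorphism of equivariant $K$-theory rings $K_G^*(M,\rho)\to K_G^*(M,\rho')$.
\end{enumerate}
\end{Cor}

One might hope to prove such statements by correcting $f$ to a symplectic conjugacy near the identity. The next two theorems rule this out. We call a sequence $\psi_j$ of diffeomorphisms \emph{almost equivariant} if
$$\sup_g d\big(\psi_j\circ\rho(g),\,\rho(g)\circ\psi_j\big)\longrightarrow0 .$$
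Equivalently, the actions $\rho_j=\psi_j\rho\psi_j^{-1}$ converge uniformly to $\rho$.

\begin{Thm}\label{T2}
Let $\rho$ be an effective symplectic action of a finite group on a closed connected symplectic manifold of dimension at least four. Assume that some nontrivial element has a non-isolated fixed point. Then there are $c>0$ and an almost equivariant sequence of Hamiltonian diffeomorphisms $\psi_j$ such that $d(\psi_j,\phi)\ge c$ for all $j$ and all equivariant symplectomorphisms $\phi$.
\end{Thm}

A symplectomorphism conjugating $\rho$ to $\rho_j$ has the form $\psi_j\phi^{-1}$ with $\phi$ equivariant. So although $\rho_j\to\rho$, every such conjugacy is at distance at least $c$ from the identity.

\begin{Thm}\label{T3}
The conclusion of Theorem \ref{T2} also holds for every effective Hamiltonian circle action $\rho$ on a closed connected symplectic manifold of dimension at least four. If $\mu$ is the moment map, $c$ and $\psi_j$ can be chosen so that in addition:
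\begin{enumerate}
\item[i)] the moment maps $\mu_j=\mu\circ\psi_j^{-1}$ of the actions $\rho_j$ satisfy $\max|\mu_j-\mu|\ge c$;
\item[ii)] for some invariant Lagrangian torus $L$, the almost invariant tori $\psi_j(L)$ are at Hausdorff distance at least $c$ from every connected invariant isotropic submanifold.
\end{enumerate}
\end{Thm}

The closest earlier work we know is the following. Floer homology of finite order maps was related to the homology of their fixed sets by Gautschi [Ga] on surfaces. Atallah and Shelukhin [AS] did this for Hamiltonian diffeomorphisms, under assumptions on $M$. Our Lemma \ref{L22} is in the spirit of their use of the finite order to constrain action values. The $C^0$-continuity of Floer barcodes on aspherical manifolds is due to Buhovsky, Humili\`ere and Seyfaddini [BHS]. We use no Floer theory on $M$. Instead we rely on Guillermou's sheaf quantization [Gu], and on the treatment of clean intersections by Ike [Ik], who derived from it inequalities for mod 2 Betti numbers.

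Theorems \ref{T2} and \ref{T3} use Sikorav's commutator trick [Si] and the suspension of Hamiltonian loops [Pl]. Related flexibility phenomena for symplectic homeomorphisms were found by Buhovsky and Opshtein [BO].

\subsection{Outline of the proof of the Main Theorem}\label{s13}

Let $g$ be a symplectomorphism with $g^k=\id$, and let $Z$ be a component of its fixed set. Let $g'$ be a $C^0$-close symplectomorphism, again with $g'^k=\id$.

\medskip\noindent$\bullet$ \textbf{PART I } A neighborhood of the graph of $g$ can be identified with a neighborhood of the zero section of $T^*M$, so that near $Z$ the diagonal becomes the conormal bundle $\nu^*Z$. The graph of $g'$ becomes a closed Lagrangian. It meets $\nu^*Z$ cleanly along the set $Z'$ of fixed points of $g'$ near $Z$. The relation $g'^k=\id$ implies that, after a translation, this Lagrangian is exact and its primitive is \emph{constant} on $Z'$.

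\medskip\noindent$\bullet$ \textbf{PART II } The Lagrangian is quantized by a sheaf on $M\times\RR$. The cohomology of this sheaf over $Z\times\{t\}$ is zero for $t\ll0$ and is $H^*(Z)$ for $t\gg0$. By Part I it can jump only once, and the jump is the cohomology of $Z'$, up to a twist and a shift. The $H^*(Z)$-module structure eliminates the twist and the shift, and shows that the isomorphism is induced by the projection $Z'\to Z$.

\subsection{Structure of the paper}\label{s14}

Part I is carried out in Section \ref{s2} and Part II in Section \ref{s3}, with one microlocal computation deferred to the appendix. Section \ref{s4} completes the proofs of the Main Theorem and its corollary. Section \ref{s5} constructs the local model for the counterexamples, and Section \ref{s6} proves Theorem \ref{T2}. Section \ref{s7} shows that the hypotheses of the Main Theorem are needed. Section \ref{s8} treats Hamiltonian circle actions.

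\section{The graph of a finite order symplectomorphism}\label{s2}

In this section $g$ is an isometric symplectomorphism of $M$ with $g^k=\id$. Its fixed set $F$ is a finite disjoint union of closed connected symplectic submanifolds. We write $N_r(A)$ for the open $r$-neighborhood of a set $A$, $\pi:T^*M\to M$ for the projection, and $\lambda_{can}$ for the Liouville form.

\subsection{A chart adapted to the diagonal}

Give $M\times M$ the form $\Omega=\omega\oplus(-\omega)$, and let $\Delta$ be the diagonal.

\begin{Lem}\label{L21}
There is a diffeomorphism $\Psi$ from a neighborhood $\cU$ of the graph of $g$ onto a neighborhood of the zero section of $T^*M$ such that
$$\Psi^*d\lambda_{can}=\Omega,\qquad \Psi(x,gx)=(x,0),\qquad \Psi(\Delta\cap\cU)=\nu^*F\cap\Psi(\cU).$$
\end{Lem}

\pf Since $g$ has finite order, $\ker(dg-\id)=TF$ along $F$. So the graph of $g$ meets $\Delta$ cleanly. The normal form for clean Lagrangian intersections [Po, Prop.~3.4.1] gives the required chart near $F$. By the relative form of Weinstein's neighborhood theorem, its germ along $F$ extends to a chart along the whole graph. Both $\Psi(\Delta\cap\cU)$ and $\nu^*F$ meet the zero section only in $F$, so the last identity holds after shrinking $\cU$. \Kasten

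The form $\lambda=\Psi^*\lambda_{can}$ is a primitive of $\Omega$ on $\cU$, and its restriction to $\Delta\cap\cU$ is zero. Choose $r>0$ such that:
\begin{itemize}
\item the sets $N_{4r}(Z)$, for $Z$ a component of $F$, are disjoint tubular neighborhoods;
\item balls of radius at most $3r$ are strongly convex;
\item $(x,y)\in\cU$ whenever $d(y,gx)\le8r$.
\end{itemize}
Now let $g'$ be a symplectomorphism with $g'^k=\id$ and $d(g,g')<\delta$, where $k\delta<r$. Let $F'$ be its fixed set, and put
$$\iota(x)=\Psi(x,g'x),\qquad \beta=\iota^*\lambda_{can}.$$
Then $\iota:M\to T^*M$ is a Lagrangian embedding and $\beta$ is closed. By compactness we can choose $\delta$, depending only on $g,k,\Psi$ and $r$, so that also
\begin{equation}\label{e1}
F'\subset N_r(F),\qquad d(\pi\circ\iota,\id)<r .
\end{equation}
Fix a component $Z$ of $F$ and set $Z'=F'\cap N_r(Z)$. At this stage $Z'$ might be empty or disconnected.

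\subsection{All fixed points near $Z$ have the same action}

\begin{Lem}\label{L22}
Let $\gamma$ be a smooth loop in $N_r(Z)$, or a smooth path in $N_r(Z)$ with both endpoints in $Z'$. Then $\int_\gamma\beta=0$.
\end{Lem}

\pf Put $\gamma_j=g'^j\circ\gamma$, so that $\gamma_k=\gamma_0$. Since $g$ is an isometry, $d(g'^j,g^j)\le j\delta<r$ for $j\le k$. Each $g^j$ moves the points of $N_r(Z)$ by less than $2r$. Hence $\gamma_j(t)$ lies in the convex ball $B_t$ of radius $3r$ about $\gamma(t)$. Short geodesics give a homotopy from $\gamma$ to $\gamma_j$, which fixes the endpoints in the case of a path. Therefore
$$\int_{\gamma_j}\beta=\int_\gamma\beta .$$

Let $s\mapsto u_j(s,t)$ be the geodesic in $B_t$ from $\gamma_j(t)$ to $\gamma_{j+1}(t)$. We have
$$d\big(u_j(s,t),\,g\gamma_j(t)\big)<3r+2r+3r,$$
so the map $(s,t)\mapsto(\gamma_j(t),u_j(s,t))$ takes values in $\cU$. It pulls $\Omega$ back to $-u_j^*\omega$. Its side $s=0$ lies in $\Delta$, where $\lambda$ vanishes. Its side $s=1$ is $(\gamma_j,g'\gamma_j)$. The other two sides are constant in the case of a path, and cancel in the case of a loop. Stokes' theorem gives $\int_{\gamma_j}\beta=-\int u_j^*\omega$.

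The maps $u_0,\dots,u_{k-1}$ fit together to a map $u$ of a sphere or a torus into $M$. For each $t$ the closed polygon $u(\cdot,t)$ lies in $B_t$. Coning it off to $\gamma(t)$ along geodesics shows that $u$ is null-homologous. Thus $k\int_\gamma\beta=-\int u^*\omega=0$. \Kasten

\begin{Prop}\label{P21}
There is a closed connected exact Lagrangian submanifold $L\subset T^*M$ such that:
\begin{enumerate}
\item[i)] $L$ meets $\nu^*Z$ cleanly, and $L\cap\nu^*Z=\iota(Z')$;
\item[ii)] some primitive of $\lambda_{can}|_L$ vanishes on $L\cap\nu^*Z$.
\end{enumerate}
\end{Prop}

\pf By Lemma \ref{L22} the form $\beta$ is exact on $N_r(Z)$, hence on $N_{4r}(Z)$. So it is cohomologous to a closed form $\alpha$ which vanishes on $N_{3r}(Z)$. Let $L$ be the image of $\iota(M)$ under fiberwise translation by $-\alpha$. Under the resulting identification of $L$ with $M$, the Liouville form becomes $\beta-(\pi\iota)^*\alpha$. By (\ref{e1}) the map $\pi\iota$ is homotopic to the identity, so this form has a primitive $S$.

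On the connected set $N_r(Z)$ we have $dS=\beta$, again by (\ref{e1}). Lemma \ref{L22} shows that $S$ is constant on $Z'$, and we normalize this constant to zero.

Over $N_{3r}(Z)$ the Lagrangians $L$ and $\iota(M)$ coincide. By Lemma \ref{L21} and (\ref{e1}), their intersection with $\nu^*Z$ is $\iota(Z')$. It is clean because $g'$ has finite order. \Kasten

\section{A proposition about Lagrangians in cotangent bundles}\label{s3}

\begin{Prop}\label{P31}
Let $X$ be a closed connected oriented manifold and $Z\subset X$ a closed connected oriented submanifold. Let $L\subset T^*X$ be a closed connected exact Lagrangian submanifold, with $\lambda_{can}|_L=dS$. Assume that $L$ meets $\nu^*Z$ cleanly and that $S=0$ on $C=L\cap\nu^*Z$. Then the projection $\pi:C\to Z$ induces an isomorphism on integral homology.
\end{Prop}

We follow the notation of [KS]: $\SSi$ is the microsupport and $\mu_Y$ is microlocalization along $Y$. Let $\kk$ be a field, and consider the conic Lagrangian
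$$\Lambda=\{(x,t;\tau\xi,\tau):\ (x,\xi)\in L,\ t=-S(x,\xi),\ \tau>0\}\subset T^*(X\times\RR).$$
The result we need is the following; see also [Ik, Section 3.3].

\medskip\noindent\textbf{Theorem [Gu] } \textit{There is $\cF\in D^b(\kk_{X\times\RR})$ whose microsupport outside the zero section is $\Lambda$ and which is simple along $\Lambda$, such that $\cF|_{X\times\{t\}}$ is zero for $t\ll0$ and isomorphic to $\kk_X$ for $t\gg0$.}

\medskip
Put $Y=Z\times\{0\}$, and let $c$ be the codimension of $Z$ in $X$. The ring $H^*(Z;\kk)$ acts by cup product on the cohomology of every complex of sheaves on a space mapping to $Z$. Restriction maps, and maps induced by morphisms of complexes, respect this action.

\begin{Lem}\label{L31}
We have $R\Gamma_Y(X\times\RR;\cF)=0$, and $H^*(Y;\cF|_Y)\cong H^*(Z;\kk)$ as graded $H^*(Z;\kk)$-modules.
\end{Lem}

\pf Let $i:Z\times\RR\to X\times\RR$ be the inclusion and $q:Z\times\RR\to\RR$ the projection. Put $\cG=i^{-1}\cF$ and $\cH=Rq_*\cG$. Since $\tau>0$ on $\Lambda$, the map $i$ is non-characteristic for $\cF$. As the normal bundle of $Z$ is oriented, $i^!\cF\cong\cG[-c]$.

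We apply the bounds for the microsupport of non-characteristic inverse images and proper direct images [KS, Prop.~5.4.13 and 5.4.4]. If $(t;\tau)\in\SSi(\cH)$ and $\tau\ne0$, there are $z\in Z$ and $\xi\in\nu^*_zZ$ with $(z,t;\xi,\tau)\in\Lambda$. Then $\tau>0$ and $(z,\xi/\tau)\in C$, so $t=0$.

Thus $\cH$ is constant on $(0,\infty)$ and on $(-\infty,0)$, and it is zero on the latter interval. Since $(0;-dt)\notin\SSi(\cH)$, the map $\cH_0\to R\Gamma((0,\infty);\cH)$ is an isomorphism. It follows that $R\Gamma_{\{0\}}(\RR;\cH)=0$, and therefore
$$R\Gamma_Y(X\times\RR;\cF)\cong R\Gamma_{\{0\}}(\RR;\cH)[-c]=0 .$$
It also follows that $\cH$ is constant on $[0,\infty)$. By proper base change, both restriction maps
$$H^*(Y;\cF|_Y)\longleftarrow H^*(Z\times[0,\infty);\cG)\longrightarrow H^*(Z\times\{T\};\cG)$$
are isomorphisms. For large $T$ the last group is $H^*(Z;\kk)$. \Kasten

\begin{Lem}\label{L32}
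There is a complex $\cL$ on $C$, which on each component is a shift of a local system of rank one, and an isomorphism of graded $H^*(Z;\kk)$-modules
$$H^*(C;\cL)\cong H^{*-c}(Z;\kk).$$
\end{Lem}

\pf Since $S=0$ on $C$, we have $\Lambda\cap T^*_Y(X\times\RR)\cong C\times\RR_{>0}$. This intersection is clean. Indeed, a tangent vector to $\Lambda\cong L\times\RR_{>0}$ which is also tangent to $T^*_Y(X\times\RR)$ has its $L$-component in $TL\cap T(\nu^*Z)=TC$. By Lemma \ref{LA}, outside the zero section $\mu_Y\cF$ is supported on $C\times\RR_{>0}$. There it is the pull-back of a complex $\cL$ as in the statement.

Sato's distinguished triangle on $Y\cong Z$ [KS, Section 4.3] therefore reads
$$\cF|_Y[-c-1]\longrightarrow (R\Gamma_Y\cF)|_Y\longrightarrow R\pi_*\cL\longrightarrow\cF|_Y[-c].$$
By Lemma \ref{L31} the second term has no global cohomology. So the last arrow induces an isomorphism on global cohomology, and the second part of Lemma \ref{L31} concludes the proof. \Kasten

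\noindent\textit{Proof of Proposition \ref{P31}: } First take $\kk=\FF_2$. Local systems of rank one are then trivial, so every component of $C$ contributes a nonzero direct summand to $H^*(C;\cL)$. The graded module $H^*(Z;\kk)$ is nonzero and indecomposable, because its endomorphisms of degree zero are scalars. Hence $C$ is nonempty and connected, and $\cL\cong\kk_C[-s]$ for some $s$.

Comparing the lowest nonzero degrees in Lemma \ref{L32} gives $s=c$. Comparing the highest ones then gives $\dim C=\dim Z$. So $H^*(C;\kk)$ is a free $H^*(Z;\kk)$-module with one generator, of degree zero. This says that $\pi^*$ is an isomorphism.

Now take $\kk=\FF_p$ with $p$ odd. As $C$ is connected, $\cL\cong\ell[-s]$ for a local system $\ell$ of rank one and some $s$. Since $Z$ is oriented, Lemma \ref{L32} shows that $H^*(C;\ell)$ is nonzero in the degrees $c-s$ and $c-s+\dim Z$. Both numbers lie between $0$ and $\dim C=\dim Z$, so $s=c$. The generator of the module is thus a nonzero section of $\ell$. It trivializes $\ell$, and again $\pi^*$ is an isomorphism.

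The cone of $\pi$ has finitely generated homology and is acyclic mod $p$ for every prime $p$. Hence it is acyclic over $\ZZ$. \Kasten

\section{Conclusion of the proof of the Main Theorem}\label{s4}

Take $k=|G|$, and choose $\delta$ as in Section \ref{s2} for all the maps $\rho(g)$ at once. Fix $g\in G$. By (\ref{e1}), $\Fix\rho'(g)$ is the disjoint union of the sets $Z'$, as $Z$ runs over the components of $\Fix\rho(g)$. Both $M$ and $Z$ are symplectic, hence oriented. By Propositions \ref{P21} and \ref{P31}, the map $\pi\iota:Z'\to Z$ induces an isomorphism on integral homology.

The center of mass map $f$ is equivariant and $\delta$-close to the identity, so it also sends $Z'$ to $Z$. As maps into $N_{4r}(Z)$, both $f|_{Z'}$ and $\pi\iota|_{Z'}$ are homotopic to the inclusion. Since $N_{4r}(Z)$ retracts onto $Z$, they are homotopic as maps into $Z$. This proves the Main Theorem. \Kasten

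\noindent\textit{Proof of Corollary \ref{C1}: } i) The map $f:Z'\to Z$ is a homology isomorphism of closed oriented manifolds. So $Z'$ is connected, the dimensions agree, and the degree is $\pm1$. Also $f^*[\omega|_Z]=[\omega|_{Z'}]$, because $f$ is homotopic to the identity. The volumes therefore agree up to sign, and both are positive.

ii) Let $A\subset G$ be cyclic, and let $Q$ be the suspension of the mapping cone of $f$. Every subgroup $A'\subset A$ is cyclic, so by the Main Theorem $Q^{A'}$ is simply connected and acyclic. By the equivariant Whitehead theorem $Q$ is $A$-contractible. Hence $f$ induces an isomorphism on $K_A^*$. Jackowski's theorem ([Ja], see also [AHJM]) states that a map of finite $G$-CW complexes which induces an isomorphism on $K_A^*$ for all cyclic $A\subset G$ induces one on $K_G^*$. \Kasten

\section{A local model for almost equivariant symplectomorphisms}\label{s5}

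Let $m\ge1$, let $H\subset U(m)$ be a finite group, possibly trivial, and let $W\subset\CC^m$ be its fixed subspace. We write $B(R)$ for the open ball of radius $R$ about $0\in\CC^m$, and $B=B(1)$. On $S^1\times\RR\times\CC^m$, with $S^1=\RR/\ZZ$, we use coordinates $(\theta,p,w)$ and the form $dp\wedge d\theta+\omega_0$. Our sign convention is $i_{X_K}\omega=-dK$, and $\varphi_K^s$ denotes the flow of $K$.

We want a symplectomorphism which shifts $p$ by a definite amount depending on $w$, while hardly moving $\theta$ and $w$. The suspension of a Hamiltonian loop in a small ball shifts $p$ by the value of the generating Hamiltonian. So we first look for loops whose Hamiltonians are large and almost independent of time.

\subsection{Almost autonomous loops}

Choose $v\in B\setminus\{0\}$ with trivial stabilizer in $H$. Choose $r_0>0$ so that the closed balls of radius $2r_0$ about $0$ and about the points $hv$, $h\in H$, are disjoint and lie in $B$. If $H$ is nontrivial, we also require the balls about the points $hv$ to miss $W$.

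For each $h$ choose a compactly supported Hamiltonian isotopy $\tau_h^\theta$ of $B$, $0\le\theta\le1$, which is stationary near $\theta=0$ and $\theta=1$. We choose it so that $\tau_h=\tau_h^1$ is the translation by $hv$ on $B(2r_0)$. Let $T_h$ be its compactly supported Hamiltonian, and set
$$E=2\sum_h\max|T_h| .$$
The constants $r_0$ and $E$ are now fixed.

Given $P>0$, choose a radial function $b$ supported in $B(2r_0)$, with $0\le b\le P/(8|H|)$ and $b=P/(8|H|)$ on $B(r_0)$. Put
$$a=\sum_{h\in H}\big(b-b\circ\tau_h^{-1}\big).$$
This function is $H$-invariant, $|a|\le P/8$, and $a=P/8$ on $B(r_0)$. If $H$ is nontrivial, then $a\ge0$ on $W$.

\begin{Lem}\label{L51}
There is a smooth family $\gamma^s_\theta$, $(s,\theta)\in[0,1]\times S^1$, of Hamiltonian diffeomorphisms supported in a compact subset of $B$, with $\gamma^0_\theta=\gamma^s_0=\id$, such that the compactly supported Hamiltonian $Q^s_\theta$ of the loop $\theta\mapsto\gamma^s_\theta$ satisfies
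$$|Q^s_\theta-sa|\le E .$$
\end{Lem}

\pf For $0\le\theta\le1$, taking the product in any fixed order, put
$$\kappa^s_\theta=\prod_h\big(\varphi_b^s\,\tau_h^\theta\,\varphi_b^{-s}\big)(\tau_h^\theta)^{-1},\qquad \gamma^s_\theta=\varphi_a^{s\theta}\circ(\kappa^s_\theta)^{-1}.$$
The uniform norm of a generating Hamiltonian is unchanged by conjugation and inversion of paths, and it is subadditive under products. So the path $\theta\mapsto\kappa^s_\theta$ has a Hamiltonian bounded by $E$, and the estimate follows.

The functions $b$ and $b\circ\tau_h^{-1}$ have disjoint supports, so $\kappa^s_1=\varphi_a^s$. Hence $\gamma^s_\theta$ equals $\varphi_a^{s\theta}$ near $\theta=0$ and $\varphi_a^{s(\theta-1)}$ near $\theta=1$. It is therefore a smooth loop. Finally $\kappa^0_\theta=\id$, so $\gamma^0_\theta=\id$. \Kasten

Let $K^s(\theta,\cdot)$ be the compactly supported Hamiltonian of the path $s\mapsto\gamma^s_\theta$. We regard $K^s$ as a function on $S^1\times\RR\times B$ which does not depend on $p$. Its flow is
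\begin{equation}\label{e2}
\Sigma^s(\theta,p,w)=\big(\theta,\ p-Q^s_\theta(\gamma^s_\theta w),\ \gamma^s_\theta w\big).
\end{equation}
Indeed, the flow has the form $(\theta,p+\zeta(\theta,w),\gamma^s_\theta w)$, with $\zeta=0$ near $\partial B$. Such a map is symplectic only if $d(\zeta+Q^s_\theta\circ\gamma^s_\theta)\wedge d\theta=0$, and this forces (\ref{e2}).

\subsection{Cutting off and rescaling}

Multiplying $K^s$ by a cut-off function of $p$ would destroy our control of the flow. Instead we prescribe the motion of a discrete family of hypersurfaces, and use them as barriers.

Fix a smooth function $\chi:\RR\to[0,1]$ with $|\chi'|\le4$, equal to $1$ on $[-\frac14,\frac14]$ and supported in $(-\frac23,\frac23)$. Given $r>0$ and a function $a(w)$ with $|a|\le r/8$, define $u_a(p,w)$ as the solution $u$ of
\begin{equation}\label{e3}
u-\chi(u/r)\,a(w)=p .
\end{equation}
The left hand side has derivative at least $\frac12$ in $u$. So $u_a$ is well defined, and it is increasing and $2$-Lipschitz in $p$. For $|p|\le r/8$ we have $u_a=p+a(w)$.

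\begin{Prop}\label{P51}
For all $r,\e>0$ there are $\eta\in(0,\e)$, a function $a$ on $\CC^m$, and a diffeomorphism $\psi$ of $S^1\times\RR\times\CC^m$ such that:
\begin{enumerate}
\item[i)] $a$ is $H$-invariant and supported in $B(\eta)$, $|a|\le r/8$, and $a=r/8$ on $B(r_0\eta)$; if $H$ is nontrivial, then $a\ge0$ on $W$;
\item[ii)] $\psi$ is generated by a Hamiltonian with compact support in $S^1\times(-r,r)\times B(\eta)$;
\item[iii)] $\psi$ changes $\theta$ by less than $\e$, and $|p\circ\psi-u_a|<\e$.
\end{enumerate}
\end{Prop}

\pf \textbf{Step I.} Let $P\ge10E$, and take $a$ and $Q$ from Lemma \ref{L51}. In this step $u_a$ is defined by (\ref{e3}) with $P$ in place of $r$. For $j\in\ZZ$ put $c_j=5Ej$ and $\chi_j=\chi(c_j/P)$. For $0\le s\le1$ consider the hypersurfaces
$$Y_j^s=\Sigma^{s\chi_j}(\{p=c_j\})=\{p=c_j-Q_\theta^{s\chi_j}(w)\}.$$
In the $p$-direction, $Y^s_j$ lies within $E$ of the graph of $c_j-s\chi_ja$. Consecutive graphs are at least
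$$5E-\frac{20E}{P}\cdot\frac P8=\frac{5E}2$$
apart. So consecutive hypersurfaces $Y^s_j$ are at least $E/2$ apart.

Let $\vartheta$ be a cut-off function supported in $(-E/4,E/4)$ and equal to $1$ near $0$. Consider the $s$-dependent Hamiltonian
$$\sum_j\vartheta\big(p-c_j+Q_\theta^{s\chi_j}(w)\big)\;\chi_j\,K^{s\chi_j}(\theta,w).$$
Its support is a compact subset of $S^1\times(-P,P)\times B$, because $\frac23P+\frac18P+2E<P$. Near $Y^s_j$ it agrees with the Hamiltonian of $s\mapsto\Sigma^{s\chi_j}$. So its time-one map $\Phi$ sends $\{p=c_j\}$ onto $Y^1_j$. It also sends the slab $\{c_j\le p\le c_{j+1}\}$ onto the region between $Y^1_j$ and $Y^1_{j+1}$.

A point $y=(\theta,p,w)$ of this region satisfies
$$c_j-\chi_ja(w)-E\le p\le c_{j+1}-\chi_{j+1}a(w)+E .$$
Therefore $c_j-2E\le u_a(p,w)\le c_{j+1}+2E$. Since $p(\Phi^{-1}y)\in[c_j,c_{j+1}]$, we obtain
\begin{equation}\label{e4}
|p\circ\Phi^{-1}-u_a|\le7E .
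\end{equation}
The right hand side does not depend on $P$.

\smallskip\noindent\textbf{Step II.} Fix $P$ so large that $7Er/P<\e$. Lift the isotopy of Step I to $\RR\times\RR\times\CC^m$. The lift of $\Phi^{-1}$ changes $\theta$ by at most some constant $D$. For a positive integer $N$ put $\eta=\sqrt{r/(NP)}$, and conjugate the lift by
$$(\theta,p,w)\longmapsto(\theta/N,\ rp/P,\ \eta w).$$
This map multiplies the symplectic form by the constant $\eta^2$. So the conjugated isotopy is Hamiltonian, with a Hamiltonian of period $1/N$ in $\theta$, and it descends to $S^1\times\RR\times\CC^m$.

Let $\psi$ be the map obtained in this way from $\Phi^{-1}$, and replace $a$ by $\frac rP\,a(w/\eta)$. By (\ref{e4}), all the claims hold as soon as $\eta<\e$ and $D/N<\e$. \Kasten

\section{Proof of Theorem \ref{T2}}\label{s6}

Let $\dim M=2m+2$. Take a fixed component of positive dimension of some nontrivial element. In it choose a point $x$ whose stabilizer $H$ has minimal order. Nearby points of the component have the same stabilizer, so $x$ is not isolated in $M^H$.

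By the equivariant Darboux theorem, a neighborhood of $x$ is isomorphic to a neighborhood of $0$ in $\CC\times\CC^m$, with $H$ acting trivially on $\CC$ and unitarily on $\CC^m$. The latter action is faithful, since $\rho$ is effective and $M$ is connected. Embedding a small annulus in $\CC$, we find an $H$-invariant chart
$$U=S^1\times(-2r,2r)\times B(2r),\qquad U\cap M^H=\{w\in W\},$$
whose translates by representatives of $G/H$ are disjoint. We choose $U$ relatively compact in a larger chart of the same form. The constants $C_1,C_2$ below do not depend on $\e$.

Let $\e<r/2$ and apply Proposition \ref{P51}. Choose a maximal family of disjoint balls of radius $\eta$ in $B(r)$, with centers $w_i\in W$. In each of them place a translated copy of the model. Let $\psi$ be the composition of these copies, and let $a$ be the sum of the translated functions. Then $a$ is $H$-invariant, $a\ge0$ on $W$, and part iii) of the proposition still holds. Transport $\psi$ to the translates of $U$ by the chosen representatives, and extend it by the identity. We get a Hamiltonian diffeomorphism of $M$.

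\medskip\noindent\textit{Claim 1: $d(\psi\rho(g),\rho(g)\psi)\le C_1\e$ for all $g\in G$.}

\smallskip
Since $G$ acts by isometries, it suffices to compare $\psi(hy)$ and $h\psi(y)$ for $h\in H$ and $y=(\theta,p,w)\in U$. They coincide unless $w$ lies in one of the small balls. In that case the $w$-coordinates of both points lie in that ball. Their $\theta$-coordinates are within $\e$ of $\theta$, and their $p$-coordinates are within $\e$ of $u_a(p,hw)=u_a(p,w)$. This proves the claim.

\medskip\noindent\textit{Claim 2: There is $c>0$ such that, for all small $\e$, no equivariant symplectomorphism $\phi$ satisfies $d(\phi,\psi)<c$.}

\smallskip
Such a $\phi$ preserves $M^H$ and its symplectic volume, which we normalize as Lebesgue measure in the chart. Let $V=\vol(B(r)\cap W)$, with $V=1$ if $W=0$. Consider
$$A=\{(\theta,p,w):\ w\in W,\ |w|\le r,\ -a(w)\le p\le r\}\subset M^H .$$
By maximality, the balls of radius $2\eta$ about the $w_i$ cover $B(r/2)\cap W$. Moreover $a=r/8$ on the balls of radius $r_0\eta$ about the $w_i$. Hence
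\begin{equation}\label{e5}
\vol(A)\ \ge\ rV+\frac r8\Big(\frac{r_0}4\Big)^{\dim_\RR W}V .
\end{equation}
On $A$ we have $u_a\ge u_a(-a(w),w)=0$. So $\psi(A)$ is contained in $\{-\e\le p\le r,\ |w|\le r\}$. If $c$ is small, it follows that
$$\phi(A)\subset\{w\in W,\ |w|\le r+C_2c,\ -\e-C_2c\le p\le r+C_2c\}.$$
The volume of the right hand side tends to $rV$ as $c$ and $\e$ tend to zero. This contradicts (\ref{e5}) and proves the claim.

\medskip
Letting $\e$ run through a sequence tending to zero proves Theorem \ref{T2}. \Kasten

\section{Remarks on the Main Theorem}\label{s7}

Both examples below use a classical action on a disc. Let $p$ be a prime and $q\ne p$ an odd prime. The link of $z_0^p+z_1^q+z_2^2+z_3^2=0$ is diffeomorphic to $S^5$ [Br]. The group $\ZZ/p$ acts on it by rotating $z_0$, and the fixed set is a lens space with fundamental group $\ZZ/q$. Removing an invariant open ball about a fixed point gives a smooth action on a $5$-disc $D$, whose fixed set $K$ has $H_1(K)=\ZZ/q$.

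\medskip\noindent\textbf{Remark 1: } \textit{The perturbed action must be symplectic.}

Let $\ZZ/p$ act on $\CC P^3$ by rotating one homogeneous coordinate. The fixed set is a plane and a point. The sphere $\partial(D\times D^2)$, with the trivial action on $D^2$, has the fixed set $\partial(K\times D^2)$. Its tangent representation agrees with the one along the plane. An equivariant connected sum gives a smooth action on $\CC P^3$ which equals the linear one outside an arbitrarily small invariant ball. The new fixed set has $H_1=\ZZ/q$.

\medskip\noindent\textbf{Remark 2: } \textit{The perturbed action must be smooth.}

The Main Theorem does not extend to actions by symplectic homeomorphisms, not even to limits of Hamiltonian conjugates of $\rho$. We see this by a shrinking argument in the manner of Bing [Bi].

Embed $D$ equivariantly in an orthogonal representation $\RR^n$. After scaling, $D$ lies in an arbitrarily small invariant ball $U_1\subset\CC^n\subset\CC P^n$. Let $\rho$ be the linear action on $\CC P^n$. The disc $D$ can be contracted towards one of its points by an isotopy of $\RR^n$ supported near $D$. Cutting off the cotangent lift, we can do the same by a Hamiltonian isotopy supported in any given neighborhood of $D$.

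Starting from $\sigma_0=\id$, we can therefore choose Hamiltonian diffeomorphisms $\sigma_j$ and invariant open neighborhoods $U_j$ of $D$ inductively so that
$$\sigma_j=\sigma_{j-1}\text{ outside }U_j,\qquad \overline U_{j+1}\subset U_j\cap N_{1/j}(D),\qquad \operatorname{diam}\sigma_j(U_{j+1})<2^{-j}.$$
The $\sigma_j$ converge uniformly to a map inducing a homeomorphism $\CC P^n/D\to\CC P^n$. For $i\ge j$ the actions $\sigma_i\rho\sigma_i^{-1}$ preserve $\sigma_j(U_{j+1})$ and agree outside it. So they converge uniformly to an action which equals $\rho$ outside $U_1$ and has fixed set $(\Fix\rho)/K$. This set has the torsion summand $H_1(K)=\ZZ/q$ in its second homology, whereas $\Fix\rho$ is a union of projective spaces.

\medskip\noindent\textbf{Remark 3: } \textit{What is not proved.}

The method applies to the fixed set of one element, because this set is an intersection of two Lagrangians. Combined with Smith theory, it gives a mod $p$ homology isomorphism on the fixed set of any subgroup having a normal cyclic subgroup of $p$-power index. We have no result for general subgroups, and we do not know whether $f:Z'\to Z$ is injective on fundamental groups.

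Theorem \ref{T2} excludes symplectic conjugacies near the identity, but the actions it produces are conjugate to $\rho$ by construction. It also leaves out the actions in which every nontrivial element has only isolated fixed points.

\section{An application to Hamiltonian actions}\label{s8}

According to [Za, Cor.~9.1], the moment map is nearly constant on a connected isotropic submanifold which is almost invariant in the $C^1$ sense and satisfies the geometric bounds imposed there. We now show that no such statement holds in the $C^0$ sense.

\medskip\noindent\textit{Proof of Theorem \ref{T3}: } An effective circle action has a free orbit. By the equivariant neighborhood theorem there is a chart $S^1\times(-2r,2r)\times B(2r)$ about this orbit in which the action translates $\theta$. After adding a constant we have $\mu=p$ there.

For $\e<r/16$ apply Proposition \ref{P51} with $H$ trivial, and extend $\psi$ to $M$ by the identity. Let $t\in S^1$ and $y=(\theta,p,w)$. The points $\psi(\rho(t)y)$ and $\rho(t)\psi(y)$ coincide unless $w\in B(\eta)$. In that case both have their $w$-coordinate in $B(\eta)$, their $\theta$-coordinate within $\e$ of $\theta+t$, and their $p$-coordinate within $\e$ of $u_a(p,w)$. So a sequence $\e\to0$ gives an almost equivariant sequence $\psi_j$.

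At the point $y_0=(0,0,0)$ we have $u_a=r/8$. Hence
\begin{equation}\label{e6}
\mu(y_0)=0,\qquad \mu(\psi_j(y_0))>r/16\quad\text{for all }j.
\end{equation}
This proves i).

Let $\ell$ be a Lipschitz constant for $\mu$. If $\phi$ is an equivariant symplectomorphism, then $\mu\circ\phi-\mu$ is constant. The constant is zero, since the two functions have the same maximum. By (\ref{e6}), $d(\psi_j,\phi)\ge r/(16\ell)$.

For ii), let $T\subset B(2r)$ be a translate of a small product torus which passes through $0$, and put $L=S^1\times\{0\}\times T$. This is an invariant Lagrangian torus containing $y_0$. For large $j$ it also contains points outside the support of $\psi_j$. So on $\psi_j(L)$ the function $\mu$ takes both the value $0$ and a value greater than $r/16$.

On a connected invariant isotropic submanifold, on the other hand, $\mu$ is constant, because $X_\mu$ is tangent to it. Such a submanifold is therefore at Hausdorff distance at least $r/(32\ell)$ from $\psi_j(L)$. We discard finitely many $j$ and let $c$ be the smallest of the constants obtained. \Kasten

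\appendix
\section{The microlocal computation of Lemma \ref{L32}}

The following lemma is known (compare [Ik]). We include a proof since we use it over every prime field.

\begin{Lem}\label{LA}
Let $N$ be a manifold, $Y\subset N$ a closed submanifold, and $\kk$ a field. Let $\cF\in D^b(\kk_N)$ be simple along a conic Lagrangian submanifold $\Lambda$, which is its microsupport outside the zero section. Assume that $\Lambda$ meets $T^*_YN$ cleanly along $\Sigma$. Then outside the zero section $\mu_Y\cF$ is supported on $\Sigma$, and on each component of $\Sigma$ it is a shift of a local system of rank one.
\end{Lem}

\pf We work outside the zero section and identify $\mu_Y\cF$ with $\mu hom(\kk_Y,\cF)$ [KS, Prop.~4.4.3]. By [KS, Cor.~5.4.10 and 6.4.3], this complex is supported on $\Sigma$. Its microsupport is contained in the normal cone of the pair $(\Lambda,T^*_YN)$, viewed in the cotangent bundle by means of the symplectic form.

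By cleanness this cone is $T\Lambda+T(T^*_YN)=(T\Sigma)^\omega$, which corresponds to the conormal bundle of $\Sigma$. So the cohomology sheaves are locally constant on $\Sigma$. It remains to show that the stalk at a point $\xi\in\Sigma$ has total dimension one.

Quantized contact transformations preserve $\mu hom$ and simplicity [KS, Thm.~7.2.1 and 7.5.11]. Near $\xi$, choose a Legendrian fibration of the cosphere bundle whose fiber is transverse, within the contact hyperplane, to the Legendrians defined by $\Lambda$ and $T^*_YN$. We may then assume that the two Lagrangians are the conormal bundles of hypersurfaces $\{t=\varphi(x)\}$ and $\{t=0\}$. Here $\xi=(0,0;dt)$, $\varphi(0)=0$ and $d\varphi(0)=0$. Cleanness says that $\varphi$ is a Morse--Bott function near $0$. Let $i$ be its index.

By simplicity and [KS, Prop.~6.6.1], the two sheaves are isomorphic at $\xi$, up to shifts, to $\kk_{\{t\ge\varphi\}}$ and $\kk_{\{t=0\}}$. Up to a shift, the stalk is therefore
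$$\big(R\Gamma_{\{t\ge0\}}\,\kk_{\{t\ge\varphi\}}\big)_0 .$$
This is the cohomology, near the origin, of the pair $(\{t\ge\varphi\},\{\varphi\le t<0\})$. The first set is locally contractible. The second is homotopy equivalent to $\{\varphi<0\}$, hence to $S^{i-1}$, and it is empty if $i=0$. So the stalk is $\kk$, placed in degree $i$. \Kasten

\end{document}
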